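\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\RR}{\mathbb R}
\newcommand{\ER}{\ensuremath{\exists\mathbb R}}
\newcommand{\poly}{\mathcal P}
\newcommand{\mean}{\textup{ETR-MEAN}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof that the Art Gallery Problem is $\exists\mathbb R$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Abrahamsen, Adamaszek, and Miltzow that the art gallery problem is \ER-complete, even for simple polygons with integer corners. The original proof and its simplification by Stade both copy variables into separate gadgets for addition and for inversion. Our reduction has no copying gadgets and no inversion gadgets. The polygon is a rectangle with convex pockets in its floor and ceiling, and there is one guard for each variable and one for each constraint. A single gadget imposes all constraints. In the floor it compares a variable to the arithmetic mean of two others, and in the ceiling it compares it to their harmonic mean. We prove directly that systems of such comparisons are \ER-hard. The reduction also yields Stade's theorem that guarding only the boundary is \ER-hard.
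\end{abstract}

\section{Introduction}

\subsection{The art gallery problem}

A simple polygon $\poly$ is regarded as a closed region of the plane. A point $q\in\poly$ \emph{sees} a point $p$ if the segment $qp$ lies in $\poly$. A \emph{guard set} is a set of points of $\poly$, called \emph{guards}, that together see all of $\poly$. An instance of the \emph{art gallery problem} consists of a simple polygon with rational corners and an integer $g$, and the question is whether $g$ guards suffice.

\subsection{The complexity class \ER}

The problem ETR asks whether a given Boolean combination of polynomial equations and inequalities with integer coefficients can be satisfied by real numbers. A problem belongs to \ER{} if it has a polynomial time many-one reduction to ETR. This class contains NP and is contained in PSPACE~\cite{Canny}.

\subsection{Our results and their implications}

Our contribution is a new proof of the following theorem.

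\begin{theorem}[Abrahamsen, Adamaszek, and Miltzow~\cite{AAM}]\label{thm:main}
The art gallery problem is \ER-complete. This remains true for simple polygons whose corners have integer coordinates.
\end{theorem}

On a negative instance produced by our reduction, any $g$ guards miss a point on the boundary of the polygon. We therefore also recover the result of Stade~\cite{Stade} that the problem is \ER-hard when only the boundary must be seen.

No lemma of~\cite{AAM} or~\cite{Stade} is used. The hardness proof relies on two general facts about real polynomials (Lemma~\ref{lem:SS}), which are also the starting point of~\cite{AAM}. The membership proof uses the description of \ER{} by verification algorithms.

\subsection{Related work}

The art gallery problem has long been known to be NP-hard~\cite{LeeLin}. Abrahamsen et al.~\cite{AAM} proved Theorem~\ref{thm:main} by way of the problem ETR-INV, which has equations $x=1$, $x+y=z$, and $xy=1$ over $[1/2,2]$. They copy variables through narrow corridors into addition, orientation, and inversion gadgets. The inversion gadget was found with computer algebra.

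The simplest earlier proof that we know is due to Stade~\cite{Stade}, and it is the one recommended in Miltzow's recent lecture notes~\cite{Miltzow}. It starts from a variant of ETR-INV, whose hardness is derived from the corresponding proof in~\cite{AAM}. It has separate gadgets for addition and for inversion inequalities, each with its own input guards, and it needs a placement argument to copy variables to these guards without interference. Meijer et al.~\cite{Bird} single out copying as the main technical difficulty of~\cite{AAM}. They avoid that difficulty for a related visibility problem by allowing holes.

Several of our ingredients come from this literature. \emph{Nooks}, which are pockets that two guards must see jointly, were introduced in~\cite{AAM}. Stade and Tucker-Foltz~\cite{STF} used a rectangle with convex pockets, including nooks, to prove topological universality. Forcing a guard onto a segment by three spikes is due to Bertschinger et al.~\cite{BEMSW}, and we count guards as in~\cite{Stade}. A guard with two degrees of freedom that is tied to three others appears in the Picasso gadget of~\cite{AAM} and in the addition gadgets of~\cite{Stade}. On the algebraic side, we follow~\cite{AAM} in scaling by repeated squaring, in obtaining products from squares and squares from reciprocals, and in using three copies of each variable to control their order. Variables with tiny ranges are used in~\cite{AMS,MS}.

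\subsection{Overview of the paper and techniques}

Section~\ref{sec:membership} proves membership in \ER. Section~\ref{sec:mean} introduces the problem \mean, whose constraints concern arithmetic and harmonic means, and proves that it is \ER-hard. Section~\ref{sec:hardness} reduces it to the art gallery problem. Two new ideas make the reduction short.

First, a variable is represented by a guard on a short vertical segment, and its value $w$ is the \emph{ratio} of the guard's distances to the ceiling and the floor. Nooks in the floor then impose conditions that are linear in $w$. By symmetry, nooks in the ceiling impose conditions that are linear in $1/w$. This removes the need for an inversion gadget.

Second, each constraint has one \emph{helper} guard, which stands in the same room as the variable guards and shares a nook directly with each of its three variables. The nook lies near the point where the line through the two guards meets the wall. All guards are confined to tiny regions, so no third guard comes near this line. Tilting the back wall of the nook compensates exactly for the positions of the two regions. This removes the need for copying gadgets.

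\section{The art gallery problem is in \ER}\label{sec:membership}

Erickson, van der Hoog, and Miltzow~\cite{EHM} proved that a problem is in \ER{} if and only if it has a polynomial time verification algorithm on the real RAM, where the certificate may contain real numbers. As they observed, this gives membership for the art gallery problem. We include the argument, using the test points of~\cite{AAM}.

\begin{theorem}\label{thm:membership}
The art gallery problem belongs to \ER.
\end{theorem}

\begin{proof}
The corners of $\poly$ form a guard set, so we may assume that $g$ is at most their number. The certificate is a list of $g$ points, and we first check that they lie in $\poly$. Draw the line through each edge, and the line through each guard and each corner distinct from it. Every open cell of this arrangement lies inside or outside $\poly$, and $\poly$ is the closure of the union of the inside cells.

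Let $p$ lie in an inside cell and let $q$ be a guard. The open segment $qp$ contains no corner and overlaps no edge, so $q$ sees $p$ if and only if this segment crosses no edge $cd$. There is no crossing if $q\in\{c,d\}$. Otherwise, whether there is one depends only on which side of the lines $cd$, $qc$, and $qd$ the point $p$ lies. Thus $q$ sees all of the cell or none of it.

The set seen by a guard is closed, so it suffices to test one point in each inside cell. Every bounded cell contains the centroid of three of its vertices. We therefore list the centroids of all triples of vertices of the arrangement, keep those that lie in $\poly$ and on none of the lines, and check that each is seen. This takes polynomial time on the real RAM.
\end{proof}

\section{The problem \mean}\label{sec:mean}

\begin{definition}[\mean]\label{def:mean}
An instance has variables $w_1,\dots,w_n$ and $m\ge1$ inequalities, each of one of the forms
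\begin{align*}
\tau\,(w_i+w_l-2w_j)&\ge0 &&\text{(arithmetic)},\\
\tau\,(1/w_i+1/w_l-2/w_j)&\ge0 &&\text{(harmonic)},
\end{align*}
where $i<j<l$ and $\tau\in\{-1,1\}$. It also specifies closed intervals $I_1,\dots,I_n\subseteq[1-\delta,1+\delta]$ of positive length with rational endpoints, where $\delta:=(400nm)^{-4}$. The question is whether the inequalities have a solution with $w_i\in I_i$ for all $i$.
\end{definition}

We need two standard facts.

\begin{lemma}[see Schaefer and \v Stefankovi\v c~\cite{SS}]\label{lem:SS}
\leavevmode
\begin{enumerate}
\item It is \ER-hard to decide whether a multivariate polynomial of degree at most $4$ with integer coefficients has a real zero.
\item If a non-empty subset of $\RR^\nu$ is defined by a quantifier-free formula of length at most $\ell$, where $\ell\ge4$, then it contains a point of norm at most $2^{\ell^{8\nu}}$.
\end{enumerate}
\end{lemma}

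\begin{theorem}\label{thm:mean}
The problem \mean{} is \ER-hard.
\end{theorem}

\begin{proof}
Let $F$ be a polynomial as in Lemma~\ref{lem:SS}. Write it as the difference of two non-zero polynomials with positive coefficients. Evaluate both from the variables and the constant $1$, using binary expansions for the coefficients and a new variable for each intermediate result. Equate the two results by an equation $x\cdot y=z$ with $y=1$. In polynomial time, this gives a system $\Sigma$ of equations
\[
x=1,\qquad x+y=z,\qquad xy=z
\]
that is solvable if and only if $F$ has a zero. Let $\Sigma$ have $\nu$ variables and length $\ell$, and put $k:=8\nu\lceil\log_2\ell\rceil$. If $\Sigma$ is solvable, then by Lemma~\ref{lem:SS} it has a solution with all absolute values at most $2^{2^k}$.

We transform $\Sigma$ in three steps, treating $\delta\in(0,1)$ as a parameter until the end.

\medskip\noindent\textbf{Reduction to a small range.}
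We construct a system over $[-\delta,\delta]$. It has one variable fixed to zero, which we write as $0$, and one variable $\varepsilon_0$ fixed to $\delta/2$. Add the equations $\varepsilon_s\cdot\varepsilon_s=\varepsilon_{s+1}$ for $0\le s<k$. They force $\varepsilon:=\varepsilon_k$ to satisfy $0<\varepsilon\le\delta\,2^{-2^k}$. For each variable $x$ of $\Sigma$, introduce a variable $X$ that stands for $\varepsilon x$. Replace the three kinds of equations by
\[
X+0=\varepsilon,\qquad X+Y=Z,\qquad XY=T\ \text{ and }\ \varepsilon Z=T,
\]
respectively, where $T$ is new. A solution of $\Sigma$ bounded by $2^{2^k}$ gives a solution in $[-\delta,\delta]$. Conversely, dividing by $\varepsilon$ turns a solution of the new system into a solution of $\Sigma$.

\medskip\noindent\textbf{Reduction to means.}
Write $A(X,Y;Z)$ for the equation $X+Y=2Z$, and $H(X,Y;Z)$ for the equation $\frac1{1+X}+\frac1{1+Y}=\frac2{1+Z}$. Eliminate first all products, then all squares, and then all sums by the following rules, with new auxiliary variables each time:
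\begin{align*}
XY=Z&\quad\text{becomes}\quad A(X,Y;S),\quad S+D=X,\quad S^2=U,\quad D^2=V,\quad Z+V=U;\\
X^2=Y&\quad\text{becomes}\quad A(X,X';0),\quad A(Y,Y';0),\quad H(X,X';Y');\\
X+Y=Z&\quad\text{becomes}\quad A(X,Y;S),\quad A(Z,0;S).
\end{align*}
The first rule is correct because $S=(X+Y)/2$ and $D=(X-Y)/2$ satisfy $S^2-D^2=XY$. The second is correct because $X'=-X$, $Y'=-Y$, and $\frac1{1+X}+\frac1{1-X}=\frac2{1-X^2}$. The third is immediate. Each auxiliary variable is a half-sum, half-difference, square, or negative of numbers in $[-\delta,\delta]$, and so it lies in that range too.

Now substitute $w=1+X$ for every variable $X$. We obtain variables $w_1,\dots,w_N\in[1-\delta,1+\delta]$, two of which are fixed to $1$ and $1+\delta/2$. Every other equation says that some $w_r$ is the arithmetic or the harmonic mean of some $w_p$ and $w_q$.

\medskip\noindent\textbf{Reduction to \mean.}
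Take $n:=3N$ variables. For each $i\le N$, require $w_{N+i}$ to be both the arithmetic and the harmonic mean of $w_i$ and $w_{2N+i}$. These means agree exactly when their two arguments do, so the requirement is equivalent to $w_i=w_{N+i}=w_{2N+i}$. In each equation from the previous step, replace $w_p,w_r,w_q$ by $w_p,w_{N+r},w_{2N+q}$. The mean now always has the middle one of three distinct indices.

To fix $w_i$ to $c\in\{1,1+\delta/2\}$, set $I_i:=[1-\delta,c]$ and $I_{N+i}:=[c,1+\delta]$. All other intervals are $[1-\delta,1+\delta]$. Finally, split every equation into two inequalities. The numbers $n$ and $m$ of variables and inequalities are polynomially bounded and do not depend on $\delta$. We may thus set $\delta:=(400nm)^{-4}$.
\end{proof}

\section{Reduction from \mean{} to the art gallery problem}\label{sec:hardness}

\subsection{Notation}

Fix an instance $\Phi$ of \mean{} with $n$ variables and $m$ inequalities, and put
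\[
W:=400nm,\qquad \rho:=W^{-2},\qquad a_i:=100i\quad(1\le i\le n),\qquad b_t:=100n(m+t)\quad(1\le t\le m).
\]
Then $W\ge1200$ and $\delta=W^{-4}$. The numbers $a_1<\dots<a_n<b_1<\dots<b_m=W/2$ are multiples of $100$. Distances between points are measured in the maximum norm.

\subsection{Overview of the construction}

The \emph{room} is the rectangle $[0,W]\times[0,4]$. Its bottom edge is the \emph{floor} and its top edge is the \emph{ceiling}. There will be $n+m$ guards, each confined to a small region near a point called its \emph{home}.
\begin{itemize}
\item The guard of the variable $w_i$ has home $(a_i,2)$. At the position $(a_i,y)$ it specifies the value $w_i=(4-y)/y$, so that $1/y=(1+w_i)/4$.
\item The \emph{helper} of the $t$-th inequality has home $(b_t,1)$ if the inequality is arithmetic, and $(b_t,3)$ if it is harmonic.
\end{itemize}
Reflection in the line $y=2$ exchanges floor and ceiling and replaces each value $w_i$ by $1/w_i$.

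The polygon $\poly$ is the union of the room and a number of \emph{pockets}. A pocket is a convex polygon in one of the strips $-1\le y\le0$ and $4\le y\le5$. One of its edges, the \emph{mouth}, lies on the floor or the ceiling. There are three triangular pockets, called \emph{spikes}, for each home, and three quadrilateral pockets, called \emph{nooks}, for each inequality.

\subsection{Specification of the pockets}

\noindent\textbf{Spikes.}
To each home $(a,z)$ we assign a vertical segment $S$ and a number $d$:
\begin{align*}
S&:=\{(a,4/(1+w)):w\in I_i\}, & d&:=0 &&\text{for the variable }w_i,\\
S&:=\{a\}\times[z-\rho,z+\rho], & d&:=\rho &&\text{for a helper}.
\end{align*}
Consider the following closed cones, each consisting of the rays from an apex through a segment:
\begin{itemize}
\item $C_1$, from $(a-d,-1)$ through $[a-d,a-d+1]\times\{0\}$;
\item $C_2$, from $(a+d,5)$ through $[a+d-1,a+d]\times\{4\}$;
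\item $C_3$, from $(a-10,-1)$ through $S$.
\end{itemize}
The spikes of the home are the triangles $C_1\cap\{y\le0\}$, $C_2\cap\{y\ge4\}$, and $C_3\cap\{y\le0\}$. Its \emph{guard region} is $C_3\cap\{|x-a|\le d\}$. For a variable $w_i$, the guard region is $S$, and its points specify exactly the values in $I_i$.

\medskip\noindent\textbf{Nooks.}
Suppose that the $t$-th inequality is $\tau(w_i+w_l-2w_j)\ge0$. Write $b:=b_t$, and put $\tau_i:=\tau_l:=\tau$ and $\tau_j:=-\tau$. For each $\sigma\in\{i,j,l\}$ we define a nook $Q_\sigma$. Its \emph{axis} is the line through the homes $(a_\sigma,2)$ and $(b,1)$. The signed horizontal distance from the axis is
\[
\xi_\sigma(x,y):=\tau_\sigma\bigl(x-b-(1-y)(b-a_\sigma)\bigr).
\]
The mouth of $Q_\sigma$ will be the part of the floor where $7\le\xi_\sigma\le8$. Its endpoints have the $x$-coordinates
\[
e_\sigma:=2b-a_\sigma+7\tau_\sigma,\qquad f_\sigma:=2b-a_\sigma+8\tau_\sigma.
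\]
Define the weights
\[
\kappa_i:=e_j-e_l,\qquad \kappa_l:=e_i-e_j,\qquad \kappa_j:=(e_i-e_l)/2.
\]
Since $i<j<l$, they are all at least $100-14=86$. They are chosen so that
\begin{equation}\label{eq:affine}
\kappa_iL(e_i)+\kappa_lL(e_l)=2\kappa_jL(e_j)\qquad\text{for every affine function }L\colon\RR\to\RR.
\end{equation}
Put $\mu_\sigma:=4/\bigl(\kappa_\sigma(f_\sigma-a_\sigma)\bigr)>0$. The nook $Q_\sigma$ is the set of points satisfying
\begin{equation}\label{eq:nook}
y\le0,\qquad 7-6y\le\xi_\sigma\le8-5y,\qquad 7-\xi_\sigma-7y\le\mu_\sigma(8-\xi_\sigma-4y).
\end{equation}
In the affine coordinates $(\xi_\sigma,y)$, the first two conditions describe the triangle with corners $(7,0)$, $(8,0)$, and $(13,-1)$. The last condition holds strictly at the first two corners and fails at the third. Hence $Q_\sigma$ is this triangle with its tip cut off; see Figure~\ref{fig:nook}. We call the edge made by the cut the \emph{back wall}.

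For a harmonic inequality, we take the three nooks given by the same formulas and reflect them in the line $y=2$.

\begin{lemma}\label{lem:simple}
The pockets are pairwise disjoint, and $\poly$ is a simple polygon. Its corners are rational and can be computed in polynomial time.
\end{lemma}

\begin{proof}
The first two spikes of a home $(a,z)$ lie in $|x-a|\le1$, on opposite sides of the room. The third lies in $a-10\le x\le a-4$, since $S$ lies at height at least $1-\rho$. So the spikes are pairwise disjoint, and they all lie in $x\le b_m+1$.

By symmetry, it remains to consider the nooks in the floor. Each lies within horizontal distance $13$ of its axis, and different nooks have different axes. At a height $y\le0$, the axis through $(a,2)$ and $(b,1)$ has the $x$-coordinate
\[
b+(1-y)(b-a)\ \ge\ 2b_1-a_n\ =\ b_m+100n.
\]
Thus the nooks miss the spikes. For two axes with parameters $(a,b)\ne(a',b')$ and $b\ge b'$, these coordinates differ by
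\[
(b-b')+(1-y)\bigl((b-b')-(a-a')\bigr).
\]
If $b=b'$, this has absolute value at least $|a-a'|\ge100$. Otherwise $b-b'\ge100n>|a-a'|$, and it is again at least $100$. So the nooks are pairwise disjoint.

All mouths lie in $0<x<W$, because $2b_m-a_1+8<W$. Replacing each mouth by the rest of the boundary of its pocket therefore turns the boundary of the room into a simple closed curve, which bounds $\poly$. Each corner is obtained by a constant number of arithmetic operations from $n$, $m$, the indices, and the endpoints of the intervals $I_i$.
\end{proof}

\subsection{Confining the guards}

A \emph{placement} is a set consisting of one point from each of the $n+m$ guard regions.

\begin{lemma}\label{lem:regions}
\leavevmode
\begin{enumerate}
\item Every guard region lies within distance $2\rho$ of its home. The region of a helper contains all points within distance $\rho/2$ of its home.
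\item A set of at most $n+m$ guards that sees the boundary of $\poly$ is a placement.
\item Every placement sees the room and all spikes.
\end{enumerate}
\end{lemma}

\begin{proof}
For a variable, the first claim follows from $|4/(1+w)-2|\le2\delta$. The region of a helper with home $(a,z)$ consists of the points with $|x-a|\le\rho$ and
\[
y-z=s+\frac{z+1+s}{10}\,(x-a)\qquad\text{for some }s\in[-\rho,\rho].
\]
The last term has absolute value at most $|x-a|/2$. Hence $|y-z|\le2\rho$. Moreover, if $|x-a|\le\rho/2$, then $y-z$ takes every value in $[-\rho/2,\rho/2]$ as $s$ varies.

For the second claim, note that a point that sees the apex of a spike lies in the corresponding cone. The polygon lies in the strip $-1\le y\le5$, and within this strip the three cones of a home $(a,z)$ lie in the column $|x-a|\le25$. The $n+m$ columns are disjoint, so each contains exactly one guard, and this guard must see all three apices. Since $C_1\subseteq\{x\ge a-d\}$ and $C_2\subseteq\{x\le a+d\}$, it lies in the guard region.

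For the third claim, a point of a guard region lies in the room and in all three cones of its home. It sees the room by convexity. It sees each of the three spikes, because the spike and the part of its cone inside the room together form a triangle contained in $\poly$.
\end{proof}

\subsection{Imposing an inequality by a nook}

Consider an arithmetic inequality whose helper has home $(b,1)$. To a position $h=(x,y)$ of the helper we associate the affine function
\[
L_h(e):=\frac{e-x}{y}-(e-b).
\]
It records how the direction from $h$ to the point $(e,0)$ has changed since $h$ left its home. The next lemma shows that a nook compares one value of $L_h$ with one variable.

\begin{lemma}\label{lem:nook}
Let $Q_\sigma$ be a nook of an arithmetic inequality. Consider a placement that specifies the values $w_1,\dots,w_n$ and has the helper of this inequality at $h$. If
\begin{equation}\label{eq:compare}
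\tau_\sigma\bigl(w_\sigma-1-\kappa_\sigma L_h(e_\sigma)\bigr)\ge0,
\end{equation}
then $h$ and the guard of $w_\sigma$ together see all of $Q_\sigma$. Otherwise, some point on the back wall of $Q_\sigma$ is seen by no guard of the placement.
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.65cm,y=1.4cm]
\fill[gray!25] (7,0)--(9,-0.333)--(9.667,-0.333)--(8,0)--cycle;
\draw[thick] (-1,0)--(7,0)--(9,-0.333)--(9.667,-0.333)--(8,0)--(11,0);
\draw[dotted] (0,-0.4)--(0,2.3);
\draw[dashed] (0,1)--(9.333,-0.333)--(0,2);
\node at (0,1) {$\bullet$}; \node[left] at (0,1) {$h$};
\node at (0,2) {$\bullet$}; \node[left] at (0,2) {$q$};
\end{tikzpicture}
\qquad
\begin{tikzpicture}
\fill[gray!25] (6,2)--(6,3)--(8,5)--(9,5)--(9,2)--cycle;
\draw[thick] (6,2)--(6,3)--(8,5)--(9,5);
\draw[dashed] (7,5)--(7,2) node[below] {$u=u(h)$};
\draw[dashed] (6,4)--(9,4) node[right] {$v=v(q)$};
\end{tikzpicture}
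\caption{A nook, drawn with $\mu=1$ and both guards at home, in the coordinates $(\xi,y)$ on the left and $(u,v)$ on the right. In the right picture, $h$ sees the part of the nook to the right of the vertical dashed line, and $q$ sees the part below the horizontal one.}
\label{fig:nook}
\end{figure}

\begin{proof}
We drop the subscript $\sigma$ and let $q$ be the guard of $w=w_\sigma$. For points with $y\ne0$, define
\[
u:=\frac{7-\xi}{y}=\tau\Bigl(\frac{e-x}{y}-(b-a)\Bigr),\qquad
v:=\frac{8-\xi}{y}=\tau\Bigl(\frac{f-x}{y}-(b-a)\Bigr).
\]
Since $v-u=1/y$, every guard has $u<v$, and $(u,v)$ maps the half-plane $y<0$ bijectively onto the half-plane $u>v$. Dividing~\eqref{eq:nook} by $y<0$ shows that the nook without its mouth is given by
\begin{equation}\label{eq:uv}
u\ge6,\qquad v\le5,\qquad u-7\ge\mu(v-4).
\end{equation}

The room and the nook are convex, and the pockets are disjoint. Hence a guard $r$ sees a point $p\in Q$ with $y(p)<0$ if and only if the segment $rp$ passes through the mouth. This segment meets the line $y=0$ where
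\[
\xi=\frac{y(r)\,\xi(p)-y(p)\,\xi(r)}{y(r)-y(p)}.
\]
Rearranging the conditions $\xi\ge7$ and $\xi\le8$ gives
\begin{equation}\label{eq:sees}
r\text{ sees }p\quad\Longleftrightarrow\quad u(p)\ge u(r)\ \text{ and }\ v(p)\le v(r).
\end{equation}

Next we locate the guards. By Lemma~\ref{lem:regions}, the coordinates $\xi$ and $y$ of a guard differ from those of its home by at most $2\rho(1+b-a)\le2\rho W<1/100$. The home of $h$ has $(\xi,y)=(0,1)$ and $u=7$. The home of $q$ has $(\xi,y)=(0,2)$ and $v=4$. Therefore
\[
6<u(h)<8\qquad\text{and}\qquad 3<v(q)<5.
\]
At the heights $1$, $2$, and $3$, the axis has the $x$-coordinates $b$, $a$, and $2a-b$. These are multiples of $100$, and $2a-b<b_1$, so every other home has $|\xi|\ge100$. Every other guard $r$ thus has $|\xi|\ge99$ and $0<y<4$, which implies
\begin{equation}\label{eq:others}
u(r)>8\qquad\text{or}\qquad v(r)<3.
\end{equation}

Subtracting the values at the homes, and using $1/y(q)=(1+w)/4$, we find
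\[
u(h)-7=\tau L_h(e),\qquad v(q)-4=\tau(f-a)(w-1)/4.
\]
By the choice of $\mu$, condition~\eqref{eq:compare} is therefore equivalent to
\begin{equation}\label{eq:corner}
u(h)-7\le\mu\bigl(v(q)-4\bigr).
\end{equation}

Suppose that~\eqref{eq:corner} holds. The mouth lies in the room and is seen, so let $p$ satisfy~\eqref{eq:uv}. We have $v(p)\le5<u(h)<v(h)$ and $u(p)\ge6>v(q)>u(q)$. If $u(p)\ge u(h)$, then $h$ sees $p$ by~\eqref{eq:sees}. Otherwise
\[
\mu\bigl(v(p)-4\bigr)\le u(p)-7<u(h)-7\le\mu\bigl(v(q)-4\bigr),
\]
so $v(p)<v(q)$, and $q$ sees $p$.

Suppose that~\eqref{eq:corner} fails. In the $(u,v)$-plane, the function $u-7-\mu(v-4)$ is then negative at $(6,5)$ and positive at $(u(h),v(q))$. It vanishes at a point $p$ strictly between these two, and
\[
6<u(p)<u(h)<8,\qquad 3<v(q)<v(p)<5.
\]
By~\eqref{eq:uv}, the point $p$ lies on the back wall. By~\eqref{eq:sees} and~\eqref{eq:others}, no guard sees it.
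\end{proof}

\subsection{The mean gadget}

The \emph{mean gadget} of an inequality consists of its helper and its three nooks.

\begin{lemma}\label{lem:gadget}
Consider an inequality of $\Phi$ and a placement that specifies the values $w_1,\dots,w_n$.
\begin{enumerate}
\item If the placement sees the back walls of the three nooks, then the values satisfy the inequality.
\item If the values satisfy the inequality, then the helper has a position in its guard region from which it sees the three nooks together with the variable guards.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that the inequality is $\tau(w_i+w_l-2w_j)\ge0$. Let $D_\sigma$ denote the left side of~\eqref{eq:compare}. By~\eqref{eq:affine}, for every position $h$ of the helper,
\begin{equation}\label{eq:sum}
D_i+D_l+2D_j=\tau(w_i+w_l-2w_j).
\end{equation}
If the back walls are seen, then $D_i,D_j,D_l\ge0$ by Lemma~\ref{lem:nook}. This proves the first claim.

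For the second claim, it suffices to find $h$ in the guard region with $D_i=D_l=0$. Indeed, \eqref{eq:sum} then gives $D_j\ge0$, and Lemma~\ref{lem:nook} applies to all three nooks. Let $L(e)=s(e-b)+c$ be the affine function with
\[
\kappa_iL(e_i)=w_i-1,\qquad\kappa_lL(e_l)=w_l-1.
\]
As $|w_\sigma-1|\le2\delta$ and $\kappa_\sigma\ge86$, we have $|L(e_i)|,|L(e_l)|\le\delta$. Since $e_i-e_l\ge200$, it follows that $|s|\le\delta$ and $|c|\le\delta(1+|e_i-b|)\le\delta W$. The point
\[
h:=\Bigl(b-\frac{c}{1+s},\ \frac1{1+s}\Bigr)
\]
satisfies $L_h=L$, so $D_i=D_l=0$. Its distance from $(b,1)$ is at most $2\delta W\le\rho/2$, so it lies in the guard region by Lemma~\ref{lem:regions}.

For a harmonic inequality, reflect the polygon, the homes, and the guards in the line $y=2$. The gadget becomes that of an arithmetic inequality, and the variable guards now specify the values $1/w_\sigma$, which satisfy $|1/w_\sigma-1|\le2\delta$. The pockets are still disjoint, the homes still have the forms $(a_i,2)$, $(b_t,1)$, and $(b_t,3)$, and the first claim of Lemma~\ref{lem:regions} still holds. Nothing else was used above or in Lemma~\ref{lem:nook}, so the same proof applies to the values $1/w_\sigma$.
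\end{proof}

\subsection{Putting it all together}

\begin{theorem}\label{thm:final}
The following statements are equivalent.
\begin{enumerate}
\item The instance $\Phi$ has a solution.
\item Some $n+m$ guards see all of $\poly$.
\item Some $n+m$ guards see the boundary of $\poly$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given a solution, put the variable guards at the positions that specify it, and position each helper by Lemma~\ref{lem:gadget}. This placement sees all nooks, and by Lemma~\ref{lem:regions} it sees the room and the spikes. So the first statement implies the second, which clearly implies the third.

If $n+m$ guards see the boundary, then they form a placement by Lemma~\ref{lem:regions}, and hence specify values $w_i\in I_i$. By Lemma~\ref{lem:gadget}, these values satisfy every inequality of $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership is Theorem~\ref{thm:membership}. By Lemma~\ref{lem:simple} and Theorem~\ref{thm:final}, the map $\Phi\mapsto(\poly,n+m)$ is a polynomial time reduction from \mean, which is \ER-hard by Theorem~\ref{thm:mean}. To obtain integer corners, scale $\poly$ by the product of the denominators of all corner coordinates. This product has polynomially many bits, and scaling preserves visibility.
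\end{proof}

\section{Concluding remarks}

The polygon has $9n+21m+4$ corners. The equivalence of the first and third statements of Theorem~\ref{thm:final} shows that guarding only the boundary is \ER-hard for the same polygons.

It is essential that the construction uses two walls. The gadgets in the floor alone describe a linear program in the values $w_i$, and those in the ceiling alone describe a linear program in their reciprocals. All of the nonlinearity comes from the same guards having to satisfy both.

\end{document}
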